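\documentclass[]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Msym}{M_{\rm sym}}
\newcommand{\hf}{\tfrac{1}{2}}

\begin{document}

\title[Elastic graphs above a symmetric cone]
{A direct comparison argument for elastic graphs above a symmetric cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{obstacle problem; elastic energy; rectangular elastica;
Cauchy--Schwarz inequality.}
\subjclass[2020]{49J40; 53A04}

\begin{abstract}
We give a short, self-contained proof of the theorem of Miura and Yoshizawa
on symmetric graphs of least elastic energy above a symmetric cone. One
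application of the Cauchy--Schwarz inequality bounds the energy of a graph by
an explicit function of its largest tangent angle. Minimizing this function
yields (i) existence and uniqueness below the critical height, (ii) the
optimal regularity, and (iii) non-existence at and above the critical height.
We also treat the variational inequality, and show that the minimizer remains
the unique minimizer when non-symmetric graphs are admitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The elastic energy of a planar curve is the integral of its squared curvature
$\kappa^2$ against arclength $s$. On the graph of $v:[0,1]\to\R$ it takes the
form
\[
\W(v):=\int_0^1\kappa^2\,ds=\int_0^1\frac{v''(x)^2}{(1+v'(x)^2)^{5/2}}\,dx .
\]
Given an obstacle $\psi:[0,1]\to\R$, put $H(0,1):=H^2(0,1)\cap H^1_0(0,1)$ and
\[
M:=\{v\in H(0,1)\mid v\ge\psi\},\qquad \Msym:=\{v\in M\mid v=v(1-\cdot)\}.
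\]
Our subject is the problem
\begin{equation}\label{M}\tag{M}
\min_{v\in\Msym}\W(v)
\end{equation}
for the following obstacles.

\begin{assumption}\label{ass}
The function $\psi$ is a \emph{symmetric cone}: $\psi=\psi(1-\cdot)$, $\psi$
is affine on $[0,\hf]$, $\psi(0)<0$, and $h:=\psi(\hf)>0$.
\end{assumption}

Solvability depends on how $h$ compares with
\[
c_*:=\frac{2}{c_0}=0.8346\ldots,\qquad\text{where}\quad
c_0:=\int_\R\frac{dr}{(1+r^2)^{5/4}} .
\]
Dall'Acqua and Deckelnick \cite{DD} obtained a minimizer for $h<c_*$ and
proved that its third derivative has bounded variation. M\"uller \cite{Mu19}
excluded minimizers for $h>c_*$. Uniqueness, the case $h=c_*$, and the failure
of $C^3$-regularity were settled independently by Yoshizawa \cite{Y} and Miura
\cite{Mi}. The outcome is \cite[Theorem 1.1]{Y}, which we prove anew.

\begin{theorem}\label{thm:1}
Let $\psi$ satisfy Assumption~\ref{ass}. If $h<c_*$, then \eqref{M} has
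exactly one solution $u$, and
\[
u\in C^2([0,1]),\qquad u'''\in BV(0,1),\qquad u\notin C^3([0,1]).
\]
If $h\ge c_*$, then \eqref{M} has no solution.
\end{theorem}

Both earlier proofs take the existence of a minimizer, its regularity and its
Euler--Lagrange equation from \cite{DD}, locate the coincidence set, and then
count the solutions of a fourth order boundary value problem. In \cite{Y} the
counting is done by a shooting method and a hypergeometric identity. In
\cite{Mi} it is done by the classification of free elasticae through elliptic
functions and the Tait--Kneser theorem; this approach is extended to the
$p$-elastic energy in \cite{DMOY}.

Our proof of Theorem~\ref{thm:1} needs none of these steps, and in particular
uses neither compactness nor a first variation. If $b$ is the largest tangent
angle of $v\in\Msym$ on $[0,\hf]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:main}
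\W(v)\ \ge\ F(b):=\frac{4}{\sin b-2h\cos b}
\Big(\int_0^b\sqrt{\sin t}\,dt\Big)^2 .
\end{equation}
Whenever $F'(b)\le0$, equality holds for exactly one graph, which is explicit.
It remains only to determine the sign of $F'$.

The closest antecedent of this argument is the work of Borb\'ely and Johnson
\cite{BJ} on interpolation by elastic splines. For curves that turn
monotonically, the estimate in Lemma~\ref{lem:CS} and its equality case are
theirs \cite[Sections 3--4]{BJ}. For curves with prescribed end tangents, they
also optimize over the extreme tangent angle and relate the derivative of the
bound to the length of a straight piece \cite[Section 5]{BJ}, as we do in
\eqref{eq:Fprime}. The Cauchy--Schwarz inequality with the fixed weight
corresponding to $b=\pi/2$, and competitors with steep straight ends, occur in
\cite{DD}. Our contribution is to show that the weight adapted to each
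competitor, together with the monotonicity in Lemma~\ref{lem:D}, solves the
obstacle problem completely. No result of these papers is assumed below.

Theorem~\ref{thm:1} is deduced in \cite{Y} from a statement about the
variational inequality
\begin{equation}\label{P}\tag{P}
u\in\Msym,\qquad \W'(u)(v-u)\ge0\quad\text{for every } v\in\Msym,
\end{equation}
where $\W'(u)(\varphi):=\frac{d}{d\varepsilon}\W(u+\varepsilon\varphi)
|_{\varepsilon=0}$. We recover that statement, \cite[Theorem 1.2]{Y}, as well.

\begin{theorem}\label{thm:2}
Let $\psi$ satisfy Assumption~\ref{ass}. If $h<c_*$, the minimizer of
Theorem~\ref{thm:1} is the only solution of \eqref{P}. If $h\ge c_*$, then
\eqref{P} has no solution.
\end{theorem}

The same estimate allows us to drop the symmetry constraint.

\begin{theorem}\label{thm:3}
Let $\psi$ satisfy Assumption~\ref{ass}. If $h<c_*$, the minimizer of
Theorem~\ref{thm:1} is the only minimizer of $\W$ in $M$. If $h\ge c_*$, then
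$\W$ has no minimizer in $M$.
\end{theorem}

The second assertion is known \cite{Mu19,Mi}. Uniqueness in $M$ is mentioned
as a problem in \cite[Section 3]{Mi}. As far as we know, symmetry results were
previously available only for small obstacles; see \cite[Section 6]{Mu21},
\cite{DMOY} and the survey in \cite{Y25}.

Section~\ref{sec:2} introduces the comparison curves, and Section~\ref{sec:3}
proves Theorem~\ref{thm:1}. Theorems~\ref{thm:2} and \ref{thm:3} are proved in
Sections~\ref{sec:4} and \ref{sec:5}, neither of which is needed for
Theorem~\ref{thm:1}.

\section{Preliminaries}\label{sec:2}

For an $H^2$-function $v$ on a compact interval, the tangent angle
$\theta:=\arctan v'$ is absolutely continuous with values in
$(-\frac\pi2,\frac\pi2)$, and
\[
dx=\cos\theta\,ds,\qquad v'\,dx=\sin\theta\,ds,\qquad \theta'\,dx=\kappa\,ds .
\]
Set
\[
S(t):=\int_0^t\sqrt{\sin\tau}\,d\tau\qquad(0\le t\le\pi).
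\]
Then $S\in C^1([0,\pi])$, and $S,S',S''$ are positive on $(0,\frac\pi2)$. The
substitution $r=\cot\tau$ shows that $S(\frac\pi2)=c_0/2$.

For $b\in(0,\frac\pi2)$, take the orthonormal vectors $e_b:=(\cos b,\sin b)$
and $n_b:=(\sin b,-\cos b)$, and define
\[
\Gamma_b(t):=2\sqrt{\sin t}\;e_b+S(t)\,n_b\qquad(0\le t\le b).
\]
This is an arc of the classical rectangular elastica, starting at an
inflection point. Differentiation gives
\begin{equation}\label{eq:velocity}
\Gamma_b'(t)=\frac{\big(\cos(b-t),\,\sin(b-t)\big)}{\sqrt{\sin t}} .
\end{equation}
Thus, along the dilated arc $\mu\Gamma_b$ with $\mu>0$,
\begin{equation}\label{eq:curv}
\theta=b-t,\qquad \frac{ds}{dt}=\frac{\mu}{\sqrt{\sin t}},\qquad
\kappa=-\frac{\sqrt{\sin t}}{\mu},\qquad
\frac{d\kappa}{ds}=-\frac{\cos t}{2\mu^2}.
\end{equation}
In the parameter $r=\sqrt{\sin t}\in[0,\sqrt{\sin b}\,]$ the velocity of
$\Gamma_b$ is $2e_b+2r^2(1-r^4)^{-1/2}n_b$, so the arc is smooth and regular
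up to both ends. Since $0\le\theta\le b$, it is the graph of a
$C^\infty$-function on a closed interval.

\begin{definition}
The \emph{$b$-profile} with parameters $\ell\ge0$ and $\mu>0$ is the segment
from the origin to $\ell e_b$, followed by the arc $\ell e_b+\mu\Gamma_b$.
\end{definition}

By \eqref{eq:curv}, the arc starts with angle $b$ and zero curvature. Hence a
$b$-profile is the graph of a concave $C^2$-function whose tangent angle
decreases from $b$ to $0$. Its endpoint is
\begin{equation}\label{eq:end}
\big(\ell+2\mu S'(b)\big)\,e_b+\mu S(b)\,n_b .
\end{equation}

\section{Comparison argument}\label{sec:3}

\subsection{A sharp lower bound}

\begin{lemma}\label{lem:CS}
Let $X>0$ and let $v\in H^2(0,X)$ satisfy $v(0)=0$, $v(X)>0$ and $v'(X)=0$.
Put $b:=\max_{[0,X]}\theta\in(0,\frac\pi2)$. Then
\begin{equation}\label{eq:CS}
S(b)^2\le\big(X\sin b-v(X)\cos b\big)\int_0^X\kappa^2\,ds,
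\end{equation}
with equality if and only if the graph of $v$ is a $b$-profile.
\end{lemma}

\begin{proof}
Let $x_0<X$ be the last point at which $\theta=b$. We have $0\le b-\theta<\pi$
and $\theta(X)=0$. The chain rule for $S(b-\theta)$ and the Cauchy--Schwarz
inequality give
\[
S(b)^2=\Big(\int_{x_0}^X(-\kappa)\sqrt{\sin(b-\theta)}\,ds\Big)^2
\le\int_0^X\sin(b-\theta)\,ds\,\int_0^X\kappa^2\,ds .
\]
As $\sin(b-\theta)\,ds=(\sin b-v'\cos b)\,dx$, this is \eqref{eq:CS}.

Equality holds exactly when, for some $\mu>0$,
\begin{equation}\label{eq:equality}
\theta=b\ \text{ on }[0,x_0],\qquad
\kappa=-\mu^{-1}\sqrt{\sin(b-\theta)}\ \text{ a.e.\ on }(x_0,X).
\end{equation}
Every $b$-profile satisfies this by \eqref{eq:curv}. Conversely, assume
\eqref{eq:equality}. On $(x_0,X]$ the function $t:=b-\theta$ is positive, so
it is of class $C^1$ with $dt/ds=\mu^{-1}\sqrt{\sin t}>0$, and it increases
from $0$ to $b$. Parametrized by $t$, this part of the graph has velocity
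$\mu\Gamma_b'(t)$ by \eqref{eq:velocity}. Hence the graph is a $b$-profile.
\end{proof}

From now on $\psi$ satisfies Assumption~\ref{ass}. Set $\omega:=\arctan 2h$,
$J:=(\omega,\frac\pi2)$ and
\[
p(b):=\hf\sin b-h\cos b,\qquad D:=p'S-2pS' .
\]
Note that $J=\{b\in(0,\frac\pi2)\mid p(b)>0\}$. On $J$ the function in
\eqref{eq:main} is $F=2S^2/p$, and
\begin{equation}\label{eq:Fprime}
F'=-\frac{2S}{p^2}\,D .
\end{equation}
Since $(\hf,h)=p'(b)\,e_b+p(b)\,n_b$, formula \eqref{eq:end} shows that a
$b$-profile ends at the apex $(\hf,h)$ if and only if
\begin{equation}\label{eq:param}
\mu=\frac{p(b)}{S(b)},\qquad \ell=\frac{D(b)}{S(b)} .
\end{equation}
So there is exactly one such profile if $b\in J$ and $D(b)\ge0$, and none
otherwise. When it exists, we reflect it across $x=\hf$ and obtain the graph
of a function $u_b$ on $[0,1]$. Because $u_b'(\hf)=0$, this function is
concave and of class $C^2$. It dominates $\psi$ at $x=0,\hf,1$, and therefore
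everywhere. Thus $u_b\in\Msym$.

\begin{proposition}\label{prop:bound}
Let $v\in\Msym$ and $b=b(v):=\max_{[0,1/2]}\theta$. Then $b\in J$ and
$\W(v)\ge F(b)$. Equality holds if and only if $D(b)\ge0$ and $v=u_b$.
\end{proposition}

\begin{proof}
Symmetry gives $v'(\hf)=0$, and $v(\hf)\ge h$. By Lemma~\ref{lem:CS} with
$X=\hf$,
\[
0<2S(b)^2\le\big(\hf\sin b-v(\hf)\cos b\big)\W(v)\le p(b)\,\W(v).
\]
Hence $b\in J$ and $\W(v)\ge F(b)$. Equality means that the left half of the
graph is a $b$-profile ending at $(\hf,h)$.
\end{proof}

\begin{lemma}\label{lem:D}
If $h<c_*$, there is $a\in J$ such that $D>0$ on $(\omega,a)$, $D(a)=0$, and
$D<0$ on $(a,\frac\pi2)$. If $h\ge c_*$, then $D>0$ on $J$.
\end{lemma}

\begin{proof}
On $J$ we have $p>0$, $p'>0$ and $p''=-p$, so that
\[
D'=-pS-p'S'-2pS''<0 .
\]
It remains to note that $D$ is continuous on $\overline J$ with
\[
D(\omega)=p'(\omega)S(\omega)>0,\qquad
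D\Big(\frac\pi2\Big)=\frac{hc_0}{2}-1=\frac{h}{c_*}-1. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\textbf{Step 1}. \textsl{Existence and uniqueness.}
Let $h<c_*$. By \eqref{eq:Fprime} and Lemma~\ref{lem:D}, $F$ attains its
minimum over $J$ at $a$ and nowhere else. Proposition~\ref{prop:bound} gives
\[
\W(v)\ge F(b(v))\ge F(a)=\W(u_a)\qquad\text{for all } v\in\Msym,
\]
and equality throughout forces $b(v)=a$ and $v=u_a$. So $u:=u_a$ is the unique
solution of \eqref{M}.

\smallskip\noindent
\textbf{Step 2}. \textsl{Regularity.}
We know that $u\in C^2([0,1])$. Since $D(a)=0$, the profile has no segment by
\eqref{eq:param}, and the graph of $u$ over $[0,\hf]$ is an arc $\mu\Gamma_a$.
Thus $u$ is smooth on each of the closed intervals $[0,\hf]$ and $[\hf,1]$,
whence $u'''\in BV(0,1)$. At a point where $u'=0$ one has $u'''=d\kappa/ds$.
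By symmetry and \eqref{eq:curv},
\[
-u'''(\hf+)=u'''(\hf-)=-\frac{\cos a}{2\mu^2}\ne0 .
\]
Therefore $u\notin C^3([0,1])$.

\smallskip\noindent
\textbf{Step 3}. \textsl{Non-existence.}
Let $h\ge c_*$. Then $D>0$ on $J$, so $u_b$ exists for every $b\in J$ and $F$
is strictly decreasing. Given $v\in\Msym$, choose $b\in(b(v),\frac\pi2)$. Then
\[
\W(u_b)=F(b)<F(b(v))\le\W(v),
\]
so $v$ is not a minimizer.
\end{proof}

\begin{remark}
The proof used only two properties of the obstacle: $\psi(\hf)=h>0$ and
$\psi(x)\le2h\min\{x,1-x\}$. It therefore also covers the symmetric obstacles
that are convex on $[0,\hf]$, discussed at the end of \cite[Section 3]{Y}.
\end{remark}

\section{The variational inequality}\label{sec:4}

We show that every solution of \eqref{P} satisfies the equality condition
\eqref{eq:equality}. The quantity $w$ below goes back to Euler, and the form
\eqref{eq:var} of the first variation is taken from \cite[Section 2]{DMOY}.

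\begin{proof}[Proof of Theorem~\ref{thm:2}]
A minimizer solves \eqref{P} because $\Msym$ is convex. It thus suffices to
show that if $u$ solves \eqref{P}, then $h<c_*$ and $u=u_a$.

Put $g:=(1+(u')^2)^{-5/4}$, $w:=gu''$ and $q(x):=\int_0^x dy/g(y)$, and write
$\langle\cdot,\cdot\rangle$ for the inner product of $L^2(0,\hf)$.
Differentiating under the integral sign gives
\begin{equation}\label{eq:var}
\W'(u)(\varphi)=2\int_0^1 w\,(g\varphi')'\,dx
\qquad\text{for }\varphi\in H(0,1).
\end{equation}
For $f\in L^2(0,\hf)$ let $\varphi_f$ be the symmetric function with
\[
\varphi_f(x)=\int_0^x\frac{1}{g(y)}\int_y^{1/2}f(z)\,dz\,dy
\qquad(0\le x\le\hf).
\]
Since $1/g\in H^1(0,1)$ and $\varphi_f(0)=\varphi_f'(\hf)=0$, we have
$\varphi_f\in H(0,1)$. By \eqref{eq:var} and Fubini's theorem,
\[
\W'(u)(\varphi_f)=-4\langle w,f\rangle,\qquad
\varphi_f(\hf)=\langle q,f\rangle .
\]
Hence $\langle w,f\rangle\le0$ whenever $u+\varepsilon\varphi_f\ge\psi$ for
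some $\varepsilon>0$.

\smallskip\noindent
\textbf{Step 1}. \textsl{Contact can occur only at the apex.}
If $f\ge0$, then $\varphi_f\ge0$ and so $\langle w,f\rangle\le0$. Thus $w\le0$
a.e., and $u-\psi$ is concave on $[0,\hf]$. Being positive at $0$ and
non-negative at $\hf$, it is positive on $[0,\hf)$.

\smallskip\noindent
\textbf{Step 2}. \textsl{We have $w=-\Lambda q$ on $(0,\hf)$ for some
$\Lambda>0$, and $u(\hf)=h$.}
If $\langle q,f\rangle>0$, then $\varphi_f>0$ near $\hf$. By Step~1,
$u+\varepsilon\varphi_f\ge\psi$ for small $\varepsilon>0$, so
$\langle w,f\rangle\le0$. Taking $f=q+f_0$ with arbitrary $f_0\perp q$, we
find that $w=-\Lambda q$ with $\Lambda\ge0$. If $\Lambda=0$, then $u\equiv0$,
which is not admissible; so $\Lambda>0$. If $u(\hf)>h$, then $u>\psi$ on
$[0,1]$ and we may take $f=-q$. This gives $\Lambda\langle q,q\rangle\le0$, a
contradiction.

\smallskip\noindent
\textbf{Step 3}. \textsl{Identification of $u$.}
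By Step~2, $w\in C^1([0,\hf])$, $w(0)=0$, and $w<0$ on $(0,\hf]$. So $\theta$
strictly decreases on $[0,\hf]$ from its maximum $b:=\theta(0)$. Moreover
$(w^2)'=-2\Lambda w/g=-2\Lambda u''$, and hence
$w^2=2\Lambda(\tan b-\tan\theta)$. Since $\kappa=w\sqrt{\cos\theta}$, we obtain
\[
\kappa=-\sqrt{2\Lambda/\cos b}\;\sqrt{\sin(b-\theta)}\qquad\text{on }(0,\hf).
\]
This is \eqref{eq:equality} with $x_0=0$. The left half of the graph is
therefore a $b$-profile with $\ell=0$ ending at $(\hf,h)$. By
\eqref{eq:param}, $b\in J$ and $D(b)=0$. Lemma~\ref{lem:D} now gives $h<c_*$
and $b=a$, so $u=u_a$.
\end{proof}

\section{Application to the non-symmetric problem}\label{sec:5}

Let $Y(b):=2(\sin b)^{3/2}-S(b)\cos b$ be the height of the endpoint of
$\Gamma_b$. On $(0,\frac\pi2)$ we have $Y'=2\sqrt{\sin b}\,\cos b+S(b)\sin b>0$,
so $Y$ increases from $Y(0)=0$ to $Y(\frac\pi2)=2$. For $k>0$ define
\[
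\Phi_k(b):=\frac{2S(b)}{\sqrt{\sin b}}+kh\cot b\qquad(0<b\le\tfrac\pi2).
\]
Then
\begin{equation}\label{eq:Phi}
\Phi_k'(b)\sin^2b=\sqrt{\sin b}\;Y(b)-kh,
\end{equation}
and the right-hand side is strictly increasing in $b$.

\begin{lemma}\label{lem:linear}
Let $v$, $X$, $b$ be as in Lemma~\ref{lem:CS}, with $v(X)\ge h$, and let
$k>0$. Then
\[
\int_0^X\kappa^2\,ds+k^2X\ge k\,\Phi_k(b),
\]
with equality if and only if $v(X)=h$ and the graph of $v$ is a $b$-profile
with $\mu=\sqrt{\sin b}/k$.
\end{lemma}

\begin{proof}
Write $E:=\int_0^X\kappa^2\,ds$ and $P:=X\sin b-v(X)\cos b$, which is positive
by \eqref{eq:CS}. The arithmetic--geometric mean inequality and \eqref{eq:CS}
give
\[
E+k^2X-k^2h\cot b\ \ge\ E+\frac{k^2P}{\sin b}
\ \ge\ 2k\sqrt{\frac{EP}{\sin b}}\ \ge\ \frac{2kS(b)}{\sqrt{\sin b}} .
\]
Equality means that $v(X)=h$, $E=k^2P/\sin b$, and the graph is a $b$-profile.
For a $b$-profile, $E=S(b)/\mu$ and $P=\mu S(b)$ by \eqref{eq:curv} and
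\eqref{eq:end}, so the second condition reads $\mu=\sqrt{\sin b}/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $v\in M$ attain its maximum at $X$. Then $0<X<1$, $v(X)\ge h$ and
$v'(X)=0$. Apply Lemma~\ref{lem:linear} to $v$ on $[0,X]$ and to $v(1-\cdot)$
on $[0,1-X]$, and call the largest angles $b_1$ and $b_2$. Adding the two
inequalities yields
\begin{equation}\label{eq:sum}
\W(v)\ge k\,\Phi_k(b_1)+k\,\Phi_k(b_2)-k^2 .
\end{equation}

\smallskip\noindent
\textbf{Case I}. \textsl{$h<c_*$.}
The left half of the graph of $u_a$ is an arc $\mu\Gamma_a$, so $h=\mu Y(a)$.
Choose $k:=\sqrt{\sin a}/\mu$. By \eqref{eq:Phi}, $\Phi_k$ attains its minimum
at $a$ and nowhere else. Hence $\W(v)\ge2k\Phi_k(a)-k^2$, with equality if and
only if both pieces are $a$-profiles with this $\mu$ and with height $h$. The
height of such a profile is $\ell\sin a+\mu Y(a)$, which equals $h$ only for
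$\ell=0$. So equality holds exactly when both pieces are $\mu\Gamma_a$, that
is, when $v=u_a$.

\smallskip\noindent
\textbf{Case II}. \textsl{$h\ge c_*$.}
Choose $k:=c_0$, so that $kh\ge2$. By \eqref{eq:Phi}, $\Phi_k$ strictly
decreases to $\Phi_k(\frac\pi2)=c_0$, and \eqref{eq:sum} gives $\W(v)>c_0^2$.
On the other hand, $\W(u_b)=F(b)\to c_0^2$ as $b\uparrow\frac\pi2$. The
infimum over $M$ is therefore $c_0^2$, and it is not attained.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BJ}
A.~Borb\'ely and M.~J. Johnson, \emph{Elastic splines I: Existence},
Constr. Approx. 40 (2014), 189--218; arXiv:1302.5248.

\bibitem{DD}
A.~Dall'Acqua and K.~Deckelnick, \emph{An obstacle problem for elastic graphs},
SIAM J. Math. Anal. 50 (2018), 119--137.

\bibitem{DMOY}
A.~Dall'Acqua, M.~M\"uller, S.~Okabe and K.~Yoshizawa,
\emph{An obstacle problem for the $p$-elastic energy},
Calc. Var. Partial Differential Equations 63 (2024); arXiv:2202.09893.

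\bibitem{Mi}
T.~Miura, \emph{Polar tangential angles and free elasticae},
Math. Eng. 3 (2021); arXiv:2004.06497.

\bibitem{Mu19}
M.~M\"uller, \emph{An obstacle problem for elastic curves: existence results},
Interfaces Free Bound. 21 (2019), 87--129.

\bibitem{Mu21}
M.~M\"uller, \emph{The elastic flow with obstacles: small obstacle results},
Appl. Math. Optim. 84 (2021); arXiv:2010.14112.

\bibitem{Y}
K.~Yoshizawa, \emph{A remark on elastic graphs with the symmetric cone
obstacle}, SIAM J. Math. Anal. 53 (2021); arXiv:2208.04538.

\bibitem{Y25}
K.~Yoshizawa, \emph{Obstacle problems for the elastic flow and related topics},
arXiv:2512.21802 (2025).

\end{thebibliography}

\end{document}
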